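# A short proof of the triple criterion for reconciling event-labeled gene trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez-Rosales, Hellmuth, Wieseke, Huber, Moulton and Stadler proved that a binary event-labeled gene tree can be reconciled with a species tree exactly when the species tree displays all informative triples. We give a short proof from the definitions, with no auxiliary lemma and no induction. Either a single pair of species refutes both conditions at once, or both can be read off directly. The same argument gives an exact criterion for non-binary gene trees, where the original statement fails.

## 1. Previous results and what is new

The theorem is due to Hernandez-Rosales et al. [1] (Lemma 4, Theorems 6 and 8, and Corollary 7 of the arXiv version). I know of three routes to it.

1. **The original proof [1].** A path argument first establishes the inequality $\operatorname{lca}_S(\mu(x),\mu(y))\preceq\mu(\operatorname{lca}_T(x,y))$ for reconciliations $\mu$. Necessity then splits on the event at the lower inner vertex of a gene triple. Sufficiency builds $\mu$ on leaves and speciations, proves a two-case monotonicity claim, and extends $\mu$ to duplications with further order checks.

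2. **Hellmuth's proof [2],** which also covers horizontal transfer. Its necessity part uses the same inequality and a lemma of Nøjgaard et al. [3]: the children of a binary speciation have incomparable images. Hellmuth also showed that the theorem fails for non-binary gene trees, and that it is restored if this incomparability is made an axiom. See also [5] and [6, Proposition 1].

3. **The criterion of Lafond and El-Mabrouk [4],** in which incomparability is part of the definition. To obtain the theorem of [1] from it, one must still derive incomparability from the axioms of [1], and construct and verify the map $\mu$.

**What is new** is the proof in Section 3. It tests both sides of the theorem against one condition, $(*)$, which concerns a single edge of the gene tree at a time. This has three effects:

- The lca inequality and the case split on gene triples disappear.
- Incomparability is never derived for a general reconciliation. It is replaced by a one-sentence observation about two sets of species, which is the only use of binarity.
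- The map $\mu$ is defined and checked in one pass.

The map itself is not new. It is the classical LCA map [9], with duplications placed on edges as in [1].

Section 4 records by-products for non-binary gene trees. It is not needed for the main theorem.

## 2. Definitions and statement

All trees are finite and rooted. We write $x\preceq y$, and say that $x$ is *below* $y$, if $y$ lies on the path from $x$ to the root. We write $x\prec y$ if also $x\ne y$. The lowest common ancestor is denoted by $\operatorname{lca}$.

**Gene trees.** A *gene tree* $T$ has a leaf set $L$ of genes, and each gene is assigned a species from a finite set $B$. Each inner vertex has at least two children and is labeled *speciation* or *duplication*. Let $\sigma(x)$ be the set of species of the genes below $x$. As in [1], we assume:

> **(C)** If $u,u'$ are distinct children of a speciation, then $\sigma(u)\cap\sigma(u')=\emptyset$.

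**Species trees.** A *species tree* $S$ is a tree with leaf set $B$ whose inner vertices have at least two children, with one extra edge added above its root. Its vertices and edges are ordered together by placing each edge strictly between its two ends. For a vertex $x$ of $T$, put

$$\lambda(x)=\operatorname{lca}_S\sigma(x),\qquad \varepsilon(x)=\text{the edge of }S\text{ directly above }\lambda(x).$$

If $v$ is a speciation, then $|\sigma(v)|\ge2$ by (C), so $\lambda(v)$ is an inner vertex.

**Reconciliations.** A *reconciliation* is a map $\mu$ from the vertices of $T$ to the vertices and edges of $S$ such that:

> **(R1)** $\mu(x)=\lambda(x)$ if $x$ is a leaf or a speciation, and $\mu(x)$ is an edge if $x$ is a duplication.
>
> **(R2)** If $x\prec y$, then $\mu(x)\preceq\mu(y)$, with equality allowed only if both $x$ and $y$ are duplications.

This is Definition 1 of [1]: (R1) collects its conditions (i), (ii), (iii) and (v), and (R2) is its condition (iv).

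**Triples.** For distinct species $a,b,c$, the tree $S$ *displays* $ab|c$ if $c$ is not below $\operatorname{lca}_S(a,b)$. The triple is *informative* if

$$a,b\in\sigma(u)\quad\text{and}\quad c\in\sigma(u')$$

for distinct children $u,u'$ of a speciation.

The informative triples form the set $\mathfrak S(T,t,\sigma)$ of [1], because a gene triple $xy|z$ is rooted at $v$ exactly when $x,y$ are below one child of $v$ and $z$ is below another.

A set of triples is *consistent* if some species tree displays all of them. Species that occur in no triple are irrelevant here, since they can be deleted or attached at the top.

**Theorem 1 ([1]).** *Let $T$ be a gene tree in which every speciation has exactly two children, and let $S$ be any species tree. The following are equivalent:*

- **(I)** *There is a reconciliation from $T$ to $S$.*
- **(II)** *$S$ displays every informative triple.*

*In particular, $T$ can be reconciled with some species tree if and only if its informative triples are consistent. When (II) holds, a reconciliation can be computed in time $O(|L||B|)$.*

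Neither $S$ nor the duplications of $T$ need be binary.

## 3. The proof

A *branch* at an inner vertex $w$ of $S$ is the set of species below one child of $w$. By the definition of lca, a nonempty set of species lies in one branch at $w$ exactly when its lca is strictly below $w$. Consider the condition

$$\text{for every speciation } v \text{ and child } u \text{ of } v,\ \ \sigma(u)\text{ lies in one branch at }\lambda(v).\tag{$*$}$$

**If $(*)$ fails, then (I) and (II) both fail.** Some child $u$ of a speciation $v$ has species $a,b\in\sigma(u)$ in different branches at $\lambda(v)$. Thus $\operatorname{lca}(a,b)=\lambda(v)$. A reconciliation would give

$$a,b\preceq\mu(u)\prec\mu(v)=\operatorname{lca}(a,b),$$

which is impossible. Now take any $c\in\sigma(u')$, where $u'$ is another child of $v$. The triple $ab|c$ is informative by (C). It is not displayed, because $c\preceq\lambda(v)=\operatorname{lca}(a,b)$.

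**If $(*)$ holds, then (I) and (II) both hold.** Let $u,u'$ be the two children of a speciation $v$. The branches at $\lambda(v)$ containing $\sigma(u)$ and $\sigma(u')$ are different, because $\sigma(u)\cup\sigma(u')$ has lca $\lambda(v)$. So every informative triple $ab|c$ has $a,b$ in one branch and $c$ in another, and is displayed.

For (I), put $\mu(x)=\varepsilon(x)$ if $x$ is a duplication and $\mu(x)=\lambda(x)$ otherwise. Then (R1) holds. To check (R2), let $x\prec y$.

- If $y$ is a speciation, then $\sigma(x)$ lies in one branch at $\lambda(y)$, by $(*)$ for the child of $y$ on the path to $x$. Hence $\mu(x)\preceq\varepsilon(x)\prec\lambda(y)=\mu(y)$.
- If $y$ is a duplication, then $\sigma(x)\subseteq\sigma(y)$ gives $\mu(x)\preceq\varepsilon(x)\preceq\varepsilon(y)=\mu(y)$. If $\mu(x)$ equals this edge, then $x$ is a duplication too.

This proves the equivalence.

**Running time.** For an inner vertex $x$, the value $\lambda(x)$ is the lca of the values at its children. So $\lambda$, and with it $\mu$, is computed by $|L|-1$ pairwise lca queries in $S$. Each takes time $O(|B|)$ by walking to the root. ∎

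## 4. By-products for non-binary gene trees

From now on, $T$ is any gene tree satisfying (C). Section 3 used binarity only to deduce (II) from $(*)$. It therefore proves, for every $T$,

$$\text{(II)}\ \Longrightarrow\ (*)\ \Longleftrightarrow\ \text{(I)}.$$

As Hellmuth observed [2], (I) does not imply (II) in general. For an example, name genes by their species, and join the trees $((a,b),c,d)$ and $((a,c),b)$ under a duplication. Let all other inner vertices be speciations. The informative triples $ab|c$ and $ac|b$ are inconsistent, yet $S=(((a,c),b),d)$ satisfies $(*)$.

The exact criterion is obtained by replacing "every $c$" in (II) with "some $c$". I have not seen this formulation in the literature.

**Corollary 2.** *There is a reconciliation from $T$ to $S$ if and only if, for every speciation $v$, every child $u$ of $v$ and all distinct $a,b\in\sigma(u)$, the tree $S$ displays $ab|c$ for some $c\in\sigma(v)\setminus\sigma(u)$.*

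*Proof.* If $(*)$ fails, the pair $a,b$ from Section 3 has $\operatorname{lca}(a,b)=\lambda(v)$, so no $c$ works. If $(*)$ holds, choose $c\in\sigma(v)$ outside the branch at $\lambda(v)$ that contains $\sigma(u)$. Such a $c$ exists because $\sigma(v)$ has lca $\lambda(v)$. ∎

The existence of a species tree remains easy to decide. The procedure below is BUILD [7], adapted to $(*)$. Bodirsky and Mueller [8] gave a more general extension of BUILD to disjunctions of triples of the kind in Corollary 2.

**Corollary 3.** *In polynomial time one can find a species tree with which $T$ can be reconciled, or determine that there is none.*

*Proof.* For $X\subseteq B$, let $G_X$ be the graph on $X$ in which distinct $a,b$ are adjacent if $a,b\in\sigma(u)$ for a child $u$ of a speciation $v$ with $\sigma(v)\subseteq X$. Run the following procedure on $X=B$, and add the extra root edge at the end.

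- If $|X|=1$, return a leaf.
- Otherwise, if $G_X$ is connected, fail.
- Otherwise, recurse on the components of $G_X$ and join the results under a new vertex.

There are fewer than $2|B|$ calls, each taking polynomial time.

Suppose the procedure succeeds, and let $v$ be a speciation. The vertex $\lambda(v)$ was created in a call with $X\supseteq\sigma(v)$, and its branches are the components of $G_X$. For each child $u$ of $v$, the set $\sigma(u)$ is a clique of $G_X$. So $(*)$ holds.

Conversely, suppose some $S$ satisfies $(*)$, and let $|X|\ge2$. An edge $ab$ of $G_X$ arising from $v$ satisfies

$$\operatorname{lca}_S(a,b)\prec\lambda(v)\preceq\operatorname{lca}_S X,$$

so it stays within one branch at $\operatorname{lca}_S X$. Since $X$ meets at least two such branches, $G_X$ is disconnected. Hence the procedure never fails. ∎

Finally, we recover the known non-binary form of the theorem. Call a reconciliation *restricted* if the children of each speciation have pairwise incomparable images.

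**Corollary 4 (see [2, 4, 6]).** *There is a restricted reconciliation from $T$ to $S$ if and only if (II) holds.*

*Proof.* Let $\mu$ be restricted, and let $ab|c$ be an informative triple arising from children $u,u'$. If $c\preceq\operatorname{lca}(a,b)$, then $c$ is below both $\mu(u)$ and $\mu(u')$. These images are then comparable, a contradiction.

Conversely, assume (II). Then $(*)$ holds, so the map $\mu$ of Section 3 is a reconciliation. Suppose $\mu(u')\preceq\mu(u)$ for distinct children $u,u'$ of a speciation, and take $c\in\sigma(u')$. Then $c$ is below $\mu(u)$, and hence below $\lambda(u)$. Since $c\notin\sigma(u)$ by (C), the vertex $\lambda(u)$ is not a leaf. Choose $a,b\in\sigma(u)$ in different branches at $\lambda(u)$. Then $ab|c$ is informative and not displayed, a contradiction. ∎
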